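\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\def\F{{\mathbb F}}
\def\Z{\mathbb Z}
\def\G{\mathbb G}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Subspaces and Kloosterman sums]{On subspaces on which Kloosterman sums are constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n$ be the Kloosterman sum on $\F_{2^n}$. We prove that an affine subspace on which $K_n$ is constant has dimension $o(n)$, and dimension $O(\sqrt n)$ if $n$ is prime. This answers a question of G\"olo\u{g}lu, K\"olsch, Kyureghyan and Perrin on subspaces of Kloosterman zeros, for which the known bound was about $n/2$. For a subspace of zeros that is a multiple of a subfield, as required for vectorial monomial bent functions of Dillon type, we obtain the bound $O(\log n)$.
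\end{abstract}

\maketitle

\section{Introduction}

Let $L=\F_{2^n}$ and let $\Tr_L$ be its absolute trace. The Kloosterman sum of $a\in L$ is
\[
K_n(a)=K_L(a)=\sum_{x\in L}(-1)^{\Tr_L(x^{-1}+ax)},
\]
where $0^{-1}=0$. If $K_n(a)=0$, then $a$ is called a \emph{Kloosterman zero}. Subspaces of $L$ are always taken over $\F_2$.

Nonzero Kloosterman zeros are the coefficients of Dillon's monomial bent functions~\cite{Di}, and subspaces of zeros give vectorial bent functions (see~\cite{GKKP,LL}). Such subspaces also arise in the study of permutations related to the inverse function. This led G\"olo\u{g}lu, K\"olsch, Kyureghyan and Perrin to the following bound.

\begin{thm}[{\rm\cite{GKKP}}]\label{t:GKKP}
For $n\ge5$, a subspace of $\F_{2^n}$ consisting of Kloosterman zeros has dimension at most $(n-1)/2$, and at most $(n-3)/2$ if $n\equiv\pm3\pmod8$.
\end{thm}

Their proof uses the value of $K_n$ modulo $16$, together with the theorem of Lison\v{e}k and Moisio~\cite{LM} that for $n>4$ a proper subfield contains no nonzero Kloosterman zero. Their computations give dimension at most $4$ for $5\le n\le16$, and they posed the following problem.

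\begin{prob}[{\rm\cite[Problem 1]{GKKP}}]\label{p:main}
Improve the upper bound for the dimension of a subspace of Kloosterman zeros.
\end{prob}

We know of no later improvement. We shall show that the dimension is sublinear in $n$, and that the same holds for every value of $K_n$ and for affine subspaces. Let $\kappa(n)$ be the largest dimension of an affine subspace of $\F_{2^n}$ on which $K_n$ is constant.

\begin{thm}\label{t:prime}
Let $n>1$ and let $p$ be the least prime factor of $n$. Then
\[
\kappa(n)\le\max\{200\sqrt n,\ 2n/p\}.
\]
In particular, $\kappa(n)\le200\sqrt n$ if $n$ is prime.
\end{thm}

\begin{thm}\label{t:all}
As $n\to\infty$ through all integers, $\kappa(n)/n\to0$.
\end{thm}

For multiples of a subfield much more is true.

\begin{thm}\label{t:lines}
Let $F$ be a subfield of $L$ with $[L:F]=j$ and $|F|\ge2^{18}j^8$. If $a,b\in L$ and $K_L(at)=K_L(bt)$ for all $t\in F$, then $a$ and $b$ are conjugate over $F$.
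\end{thm}

Let $k\mid n$ and $a\in\F_{2^n}^*$. By Dillon's criterion, the trace of $ax^{2^n-1}$ from $\F_{2^{2n}}$ to $\F_{2^k}$ is a vectorial bent function exactly when $a\F_{2^k}$ consists of Kloosterman zeros. Theorem~\ref{t:lines} with $b=0$ shows that this forces $k<8\log_2(n/k)+18$. The theorem is also a binary counterpart of Fisher's result~\cite{F} that Kloosterman sums over $\F_{p^j}$ separate conjugacy classes once $p$ is exponentially large in $j$.

The proofs use congruences for $K_n$ modulo high powers of $2$. We first find the exact valuations of the coefficients in the logarithm of Dwork's unit root formula. Taking iterated differences, as in the theory of nonclassical polynomials~\cite{TZ}, we obtain a multilinear form that vanishes on the subspace. This forces many short relations between the Frobenius powers on the subspace, and these can only come from a subfield. Linearized polynomials were used earlier by Ben-Sasson and Kopparty~\cite{BK} to show that certain functions are not constant on affine subspaces.

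\begin{rem}
We do not determine the order of growth of $\kappa(n)$, and the proof of Theorem~\ref{t:all} gives no rate. The function $\kappa$ is unbounded. Indeed, let $n=2^k-1$. By the normal basis theorem, the kernel of a primitive polynomial of degree $k$ in the Frobenius map is a $k$-dimensional subspace whose nonzero elements are all conjugate. As $K_n(a^2)=K_n(a)$, we get $\kappa(n)\ge k-1$.
\end{rem}

\section{Proof of Theorem~\ref{t:prime}}

Let $\nu$ be the $2$-adic valuation. Let $s(N)$ be the sum of the binary digits of $N$, and put $\lambda(N)=\lfloor\log_2N\rfloor$. We write $W(L)$ for the ring of Witt vectors of $L$ and $[a]$ for the Teichm\"uller lift of $a$. The trace $W(L)\to\Z_2$ is also denoted by $\Tr_L$.

We start from Dwork's formula~\cite{Dw} for the unit root. We use the general version of Adolphson and Sperber, applied to $x^{-1}+ax$ in characteristic $2$.

\begin{thm}[{\rm\cite[Theorem 1.3]{AS}}]\label{t:AS}
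Let $B(x)=\sum_{N\ge0}4^Nx^N/(N!)^2$. The series $\Phi(x)=B(x)/B(x^2)$ converges on the closed $2$-adic unit disc. For $a\in L^*$, the number
\[
u_L(a)=\prod_{i=0}^{n-1}\Phi([a]^{2^i})
\]
is the root of $X^2-(1-K_L(a))X+2^n$ that is a $2$-adic unit.
\end{thm}

The same product gives $u_L(0)=1$. Hence
\begin{equation}\label{e:cong}
u_L(a)\equiv1-K_L(a)\pmod{2^n}\qquad\text{for all }a\in L.
\end{equation}
Since $\nu(4^N/(N!)^2)=2s(N)$, we have $B\equiv\Phi\equiv1\pmod4$. So $u_L(a)$ lies in $1+4\Z_2$, where the logarithm is an isometry.

\begin{lemma}\label{l:exp}
There are $c_N\in\Z_2$, independent of $L$ and $a$, such that
\[
\log u_L(a)=\sum_{N\text{ odd}}c_N\Tr_L([a]^N),\qquad \nu(c_N)=3s(N)+\lambda(N)-1.
\]
\end{lemma}

\begin{proof}
Write $\log B=\sum_{N\ge1}b_Nx^N/N$. The equation $(x\,d/dx)^2B=4xB$ gives the classical recurrence for the Rayleigh sums (see~\cite{C,K}):
\[
b_1=4,\qquad Nb_N=-\sum_{i=1}^{N-1}b_ib_{N-i}\quad(N\ge2).
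\]
Put $\beta(N)=3s(N)+\lambda(N)-1$. We show by induction that $\nu(b_N)=\beta(N)$. Let $N\ge2$ and $e=\nu(N)$. Group the sum into the terms $2b_ib_{N-i}$ with $i<N/2$ and, for even $N$, the term $b_{N/2}^2$. Then
\[
\nu(2b_ib_{N-i})-\beta(N)-e=3c+\lambda(i)+\lambda(N-i)-\lambda(N)-e,
\]
where $c$ is the number of carries in adding $i$ and $N-i$. If $c=0$, the right side is $\lambda(i)-e\ge0$, with equality only for $i=2^e$. This value of $i$ occurs exactly when $N$ is not a power of $2$. If $c\ge1$, then $c\ge e-\nu(i)\ge e-\lambda(i)$ and $\lambda(N-i)\ge\lambda(N)-1$, so the right side is at least $2c-1>0$. Finally,
\[
\nu(b_{N/2}^2)-\beta(N)-e=3(s(N)-1)+\lambda(N)-e\ge0,
\]
with equality exactly when $N$ is a power of $2$. Thus one term has valuation $\beta(N)+e$ and all others have larger valuation. This completes the induction.

The series $\log\Phi(x)=\log B(x)-\log B(x^2)$ converges on the closed unit disc, and $\Tr_L([a]^{2N})=\Tr_L([a]^N)$. Collecting terms gives the expansion with $c_N=\lim_{h}b_{N2^h}/(N2^h)$. Every member of this sequence has valuation $\beta(N)$.
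\end{proof}

Now let $F=\F_{2^m}$ and let $V\subseteq F$ be a subspace of dimension $k\ge1$. For $i\in\Z/m$ let $x_i:V\to F$ be the function $v\mapsto v^{2^i}$, and let $|i|$ be the distance from $i$ to $0$ in $\Z/m$. For $X\subseteq\Z/m$ let $\rho(X)$ be the dimension of the $F$-span $\langle X\rangle$ of the functions $x_i$, $i\in X$. Squaring a linear relation shifts its indices by one, so $\rho$ is invariant under translation. Any $k$ consecutive $x_i$ are independent, since a nonzero polynomial of degree at most $2^{k-1}$ cannot vanish on $V$.

Ore's ring $F\{\sigma\}$, in which $\sigma a=a^2\sigma$ (see~\cite{O}), acts on functions $V\to F$, with $\sigma$ acting by squaring. Let $R_E$ be the set of $z\in\Z/m$ such that
\[
Px_0=Qx_z
\]
for some $P,Q\in F\{\sigma\}$ of degree at most $E$ with nonzero constant terms. Clearly $0\in R_E=-R_E\subseteq R_{E+1}$.

\begin{lemma}\label{l:rel}
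We have $R_E+R_{E'}\subseteq R_{E+E'}$. If $E\le k/4$, then $|R_E|\le2m/k$.
\end{lemma}

\begin{proof}
Let $z\in R_E$ and $z'\in R_{E'}$. After shifting the second relation, we have $Px_0=Qx_z$ and $P'x_z=Q'x_{z+z'}$. Counting coefficients, we find $A$ and $A'$, not both zero, with $\deg A\le E'$, $\deg A'\le E$ and $AQ=A'P'$. Their lowest terms have the same degree. Cancelling a power of $\sigma$ on the left, we may assume that both have nonzero constant terms. Then $APx_0=A'Q'x_{z+z'}$, which proves the first claim.

If $0<z<k-2E$, then $z\notin R_{2E}$, because $x_0,\dots,x_{k-1}$ are independent. So distinct elements of $R_E$ are at distance at least $k-2E\ge k/2$.
\end{proof}

Let $\delta\ge1$ be an integer. We say that $g:F\to\Z_2$ is \emph{of type $\delta$} if
\[
g(t)=g(0)+\sum_{N\text{ odd}}\Tr_F(C_N[t]^N),\qquad C_N\in W(F),
\]
where $\lambda(N)\le\nu(C_N)+\delta$ for all $N$, and $\nu(C_N)\le\delta$ for some $N$. The next result is the main step.

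\begin{thm}\label{t:key}
Let $g$ be of type $\delta$, and let $k\ge300\delta+130\sqrt m$. If $g$ is constant modulo $2^{\lfloor k/4\rfloor}$ on a coset of $V$, then there is an integer $E$ with
\[
1\le E\le k/4\qquad\text{and}\qquad E\le2^{11}\delta\,(|R_E|-1).
\]
\end{thm}

\begin{proof}
Put $\ell=\lfloor k/4\rfloor$. The odd $N$ with $\nu(C_N)<\ell$ form a finite nonempty set. Let $r$ be the maximum of $s(N)+\ell-1-\nu(C_N)$ on this set, and let $\mathcal N$ be the subset where it is attained. Then $r\ge\ell-\delta$, and
\[
\lambda(N)+r-s(N)\le\ell+\delta-1\qquad(N\in\mathcal N).
\]

\emph{Step 1: representations.} A \emph{representation} of an odd $N$ with $s(N)\le r$ is a tuple $e\in\Z^r$ with $\sum2^{e_i}=N$. Its \emph{width} is $\max e_i-\min e_i$. Write $\min e_i=-b$, so that $b\ge0$. Adding the $r$ powers produces $r-s(N)$ carries, and at least one comes from each of the positions $-b,\dots,-1$. Hence $b\le r-s(N)$. Up to order, equality holds only for
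\[
N=(2^{-b}+2^{-b}+2^{-b+1}+\dots+2^{-1})+(N-1),
\]
where $N-1$ is written in binary and the first bracket means $2^0$ if $b=0$. This representation also has the largest possible maximum, namely $\lambda(N)$ if $N>1$ and $-1$ if $N=1$. So, up to order, it is the unique widest representation of $N$. Its entries are distinct once one copy of the minimum is removed.

Let $w$ be the largest width of a representation of an element of $\mathcal N$. Then $r-2\le w\le\ell+\delta-1$, and the assumption on $k$ gives
\begin{equation}\label{e:w}
64\delta+32\sqrt m\le w,\qquad 3w+1\le k,\qquad w-r+3\le2\delta+2.
\end{equation}

\emph{Step 2: a multilinear form.} For any elements $a_l\in F$ and any $H\ge0$,
\begin{equation}\label{e:lift}
\Big[\sum_la_l\Big]^N\equiv\Big(\sum_l[a_l]^{1/2^H}\Big)^{N2^H}\pmod{2^{H+1}}.
\end{equation}
Use this with $H=r$ to expand the $r$-fold difference of $[t]^N$ in the directions $v_1,\dots,v_r$. Only the monomials that contain every $v_i$ remain. The multinomial coefficient with exponents $n_0$ for $t$ and $n_i\ge1$ for $v_i$ has valuation $\sum_{i=0}^rs(n_i)-s(N)$. This is at least $r-s(N)$, with equality exactly when $n_0=0$ and the other $n_i$ are powers of $2$. The difference is therefore congruent to
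\[
2^{r-s(N)}\sum_e\prod_{i=1}^r[v_i]^{2^{e_i}}\pmod{2^{r-s(N)+1}},
\]
where $e$ runs over the representations of $N$. So only the $N\in\mathcal N$ contribute to the $r$-fold difference of $g$ modulo $2^\ell$. Let $\gamma_N\in F^*$ be the residue of $C_N/2^{\nu(C_N)}$. The hypothesis on $g$ gives
\begin{equation}\label{e:form}
\sum_{N\in\mathcal N}\sum_e\sum_{h\in\Z/m}\gamma_N^{2^h}\prod_{i=1}^rv_i^{2^{e_i+h}}=0\qquad(v_1,\dots,v_r\in V).
\end{equation}

Let $Y\subseteq F^{\Z/m}$ be the $F$-span of the vectors $(v^{2^h})_h$, $v\in V$. Its restriction to a set $X$ of coordinates has dimension $\rho(X)$. Replacing $v_i^{2^{e_i+h}}$ by the coordinate $y_i(e_i+h)$ turns the left side of~\eqref{e:form} into an $F$-multilinear form $\Omega(y_1,\dots,y_r)$ that vanishes on $Y^r$. Write $\Omega=\sum_{z\in\Z/m}\Omega_z$, where $\Omega_z$ collects the terms with $\min e_i+h=z$. Put $I=[0,w]$. Then $\Omega_z$ involves only the coordinates in $z+I$, so it is zero whenever one of its arguments vanishes on $z+I$.

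By~\eqref{e:w} we can choose $y_1,y_2\in Y$ that agree on $[-w,2w]$ with the indicator functions of $0$ and $w$, respectively. Then $\Omega_z(y_1,y_2,\dots)=0$ for $0<|z|\le w$. In $\omega=\Omega_0(y_1,y_2,\dots)$, only the representations with $e_2-e_1=w$ survive. By Step 1, their entries $e_3,\dots,e_r$ are distinct. In characteristic $2$ the sum over their orderings is a determinant. Thus each $N\in\mathcal N$ with a representation of width $w$ contributes a nonzero multiple of the minor on a set $X_N\subseteq I$ of $r-2$ coordinates. These sets are distinct, because $N$ is the odd part of $1+2^w+\sum_{i\in X_N}2^i$. Hence $\omega$ is a nonzero alternating form of degree $r-2$ on $F^I$.

\emph{Step 3: the terms with $|z|>w$.} Put
\[
d(z)=\rho(I\cup(z+I))-(w+1).
\]
For $D=1,2,4,\dots$, let $S_D$ be the set of $z$ with $|z|>w$ for which $D$ is the least of these numbers with $d(z)\le D$. Let $T_D$ be a maximal subset of $S_D$ whose mutual distances exceed $D/8$. We claim that for some $D$,
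\begin{equation}\label{e:D}
T_D\ne\emptyset\qquad\text{and}\qquad D\le32\max\{\delta,|T_D|\}.
\end{equation}

Suppose not. List the elements of all the $T_D$ as $z_1,z_2,\dots$, in order of increasing $D$. If $z_i\in T_D$, then $D>32\delta$ and $i\le\sum_{D'\le D}|T_{D'}|<D/16$. Let $Y_i$ be the space of vectors in $Y$ that vanish on
\[
J_i=[z_i-D/8,\ z_i+w+D/8].
\]
The restriction of $Y_i$ to $I$ has dimension
\[
\rho(I\cup J_i)-\rho(J_i)\ge d(z_i)-D/4>D/4>2\delta+2+i\ge w-r+3+i.
\]
This dimension is at most $w+1$, so $i<r-2$.

We choose $y_{i+2}\in Y_i$ successively so that $\omega(y_3,\dots,y_{i+2},\dots)$ remains a nonzero form. Before the $i$th choice we have a nonzero alternating form of degree $r-1-i$ on $F^I$. Its kernel has dimension at most $(w+1)-(r-1-i)$, so it cannot contain the restriction of $Y_i$. Hence the choice is possible. Since $Y$ restricts onto $F^I$, we can then pick the remaining arguments in $Y$ so that $\Omega_0(y_1,\dots,y_r)\ne0$. By the maximality of the $T_D$, every $z+I$ with $|z|>w$ lies in some $J_i$. So all the other $\Omega_z$ vanish at $(y_1,\dots,y_r)$. This contradicts $\Omega=0$ on $Y^r$ and proves the claim.

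\emph{Step 4: short relations.} Fix $D$ as in~\eqref{e:D} and put $E=2D$. The spacing of $T_D$ and the bound $D\le2m$ give $|T_D|\le8m/D$. Hence $D\le\max\{32\delta,16\sqrt m\}$, and so $E\le w$ and $E\le k/4$.

Let $z\in T_D$ and $I'=I+E-w$. The interval $[z,z+E]$ lies in both $z+I$ and $z+I'$. So the space $\langle[z,z+E]\rangle$, of dimension $2D+1$, meets each of $\langle I\rangle$ and $\langle I'\rangle$ in a subspace of codimension at most $d(z)\le D$. It therefore contains a nonzero element of $\langle I\rangle\cap\langle I'\rangle$. This intersection equals $\langle[0,E]\rangle$, since $x_{E-w},\dots,x_w$ are independent. Shifting the resulting relation, we find an element of $R_E$ within distance $E$ of $z$. It is nonzero because $|z|>w\ge E$.

An interval of length $2E=4D$ contains at most $32$ elements of $T_D$. Hence $1\le|T_D|\le32(|R_E|-1)$, and~\eqref{e:D} gives the result.
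\end{proof}

\noindent{\it Proof of Theorem~\ref{t:prime}}. Suppose that $K_n$ is constant on a coset of a subspace $V$ of dimension $k>\max\{200\sqrt n,2n/p\}$. As $k\le n$, we have $\sqrt n>200$, and so $k\ge300+130\sqrt n$. By Lemma~\ref{l:exp} and~\eqref{e:cong}, the function $\frac14\log u_L$ is of type $1$ and is constant modulo $2^{n-2}$ on the coset. Take $E$ from Theorem~\ref{t:key}, with $F=L$, and put $h=\lfloor k/(4E)\rfloor\ge k/(8E)$.

By Lemma~\ref{l:rel}, the $h$-fold sumset of $R_E$ has at most $2n/k<p$ elements. Kneser's theorem (see~\cite[Chapter 5]{TV}) implies that $|X+X'|\ge\min\{p,|X|+|X'|-1\}$ for nonempty $X,X'\subseteq\Z/n$. It follows that $h(|R_E|-1)<2n/k$. Therefore
\[
E\le2^{11}(|R_E|-1)<2^{15}nE/k^2.
\]
This gives $k<182\sqrt n$, a contradiction.\qed

\section{Proof of Theorem~\ref{t:all}}

For composite $n$ the relations found above may come from a subfield. We then pass to that subfield by a polynomial substitution. The first lemma shows that Theorem~\ref{t:key} still applies after such a substitution.

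\begin{lemma}\label{l:type}
For all $j,\Delta\ge1$ there is a $\delta$ with the following property. If $[L:F]=j$ and $f\in L[t]$ is nonconstant of degree at most $\Delta$, then $t\mapsto\log u_L(f(t))$ is a function of type $\delta$ on $F$.
\end{lemma}

\begin{proof}
Regard the right side of~\eqref{e:lift} as a polynomial in fractional powers of variables $[a_l]$. The polynomials for $H$ and $H+1$ are congruent modulo $2^{H+1}$. So they converge, and in the limit the coefficient of each monomial is divisible by the denominators of its exponents.

Apply this to the terms of a polynomial $f\in\overline\F_2[t]$ of degree at most $\Delta$. We get
\[
[f(t)]^N=\sum_x\Gamma_{N,x}(f)[t]^x,\qquad x\in\Z[\tfrac12],\quad 0\le x\le N\Delta,
\]
where $\Gamma_{N,x}(f)$ is divisible by the denominator of $x$. Modulo any power of $2$, it is a fixed integer polynomial in the lifts of $2$-power roots of the coefficients of $f$. Let $\varphi$ be the Frobenius automorphism of $W(\overline\F_2)$, and for odd $N'$ put
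\[
A_{N'}(f)=\sum_{N\text{ odd}}\ \sum_{h\in\Z}c_N\,\varphi^h\big(\Gamma_{N,N'/2^h}(f)\big).
\]
The trace is invariant under $\varphi$. So, for every finite field $F'$ containing $t$ and the coefficients of $f$, Lemma~\ref{l:exp} gives
\begin{equation}\label{e:A}
\log u_{F'}(f(t))=\log u_{F'}(f(0))+\sum_{N'\text{ odd}}\Tr_{F'}\big(A_{N'}(f)[t]^{N'}\big).
\end{equation}
In a nonzero term of $A_{N'}(f)$ we have $N'\le N\Delta2^h$, $N\le2^{\nu(c_N)}$ and $h\le\nu(\Gamma_{N,N'/2^h}(f))$. Hence $\lambda(N')\le\nu(A_{N'}(f))+\log_2\Delta$.

Let $Z_\ell$ be the set of tuples $(f_1,\dots,f_j)$ of polynomials over $\overline\F_2$, of degree at most $\Delta$, such that $\sum_iA_N(f_i)\equiv0\pmod{2^\ell}$ for all odd $N$. The Witt components of these sums are polynomials in $2$-power roots of the coefficients. So the $Z_\ell$ form a descending chain of Zariski closed sets, which is constant from some $\ell_0=\ell_0(j,\Delta)$ on.

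Suppose that a tuple of nonconstant polynomials lies in $Z_{\ell_0}$. Then all the sums $\sum_iA_N(f_i)$ are zero. Take a finite field $F'$ with more than $j\Delta$ elements that contains the coefficients of the $f_i$ and a root of $f_1$. By~\eqref{e:A}, the algebraic number $\prod_iu_{F'}(f_i(t))$ does not depend on $t\in F'$. By Theorem~\ref{t:AS} and Weil's bound for Kloosterman sums, its complex absolute values equal $|F'|^{e/2}$, where $e$ is the number of $i$ with $f_i(t)\ne0$. But $e=j$ for some $t$ and $e<j$ for another. So there is no such tuple.

Finally, let $f_1,\dots,f_j$ be the images of the given $f$ under $\mathrm{Gal}(L/F)$. For $t\in F$, formula~\eqref{e:A} with $F'=L$ is an expansion of the required form, with $C_N=\sum_iA_N(f_i)\in W(F)$. Any integer $\delta\ge\max\{1,\ell_0,\log_2\Delta\}$ will do.
\end{proof}

\begin{lemma}\label{l:param}
Let $V$ be a subspace of $F=\F_{2^m}$, and let $z\in R_E$ have order $i$ in $\Z/m$. Let $F_0\subseteq F$ be the subfield with $[F:F_0]=i$. Then there are a nonzero additive polynomial $M\in F[t]$ of degree at most $2^{Ei}$ and a subspace $V_0\subseteq F_0$ such that $M(V_0)\subseteq V$ and $\dim V_0\ge\dim V-Ei$.
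\end{lemma}

\begin{proof}
The map $\tau(x)=x^{2^z}$ generates $\mathrm{Gal}(F/F_0)$. On $V$ we have $P(x)=Q(\tau x)$ for some nonzero additive polynomials $P,Q$ of degree at most $2^E$. Write $x=\sum_l\eta_l\alpha_l$, where $\alpha_1,\dots,\alpha_i$ is a basis of $F/F_0$. In the coordinates $\eta_l$, the equation defines a closed subgroup $G\subseteq\G_a^i$ over $F_0$, and $V\subseteq G(F_0)$.

Over $F$, use the linear coordinates $\xi_h=\sum_l\eta_l\tau^h(\alpha_l)$, $h\in\Z/i$. The equations of $G$ become $P^{\tau^h}(\xi_h)=Q^{\tau^h}(\xi_{h+1})$. Thus $\xi_0$ has finite fibres on $G$, and $\dim G\le1$. By B\'ezout's inequality, the degrees of the irreducible components of $G$ add up to at most $2^{Ei}$.

If $\dim G=0$, then $\dim V\le Ei$, and we take $M=t$ and $V_0=0$. Otherwise the reduced identity component $G^0$ is a smooth connected unipotent group of dimension one over a perfect field. So there is an isomorphism $\G_a\to G^0$ over $F_0$ (see~\cite[Chapter 14]{Sp}). It is given by additive polynomials $\eta_l(t)\in F_0[t]$, and their largest degree is the degree of the curve $G^0$. Put $M=\sum_l\eta_l(t)\alpha_l$ and $V_0=M^{-1}(V)\cap F_0$. Then $M(V_0)=V\cap G^0(F_0)$, which has index at most $2^{Ei}$ in $V$.
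\end{proof}

\noindent{\it Proof of Theorem~\ref{t:all}}. Call $\varepsilon>0$ \emph{good} if, for all $j$ and $\Delta$, the following holds for large $m$. Whenever $F=\F_{2^m}$, $[L:F]=j$, and $f\in L[t]$ is nonconstant of degree at most $\Delta$, the function $K_L\circ f$ is nonconstant on every subspace of $F$ of dimension at least $\varepsilon m$.

It is enough to show that every $\varepsilon$ is good, since we may then take $j=1$ and $f=a+t$. Every $\varepsilon>1$ is good. So it suffices to prove that $\varepsilon$ is good whenever $3\varepsilon/2$ is.

Fix $j$ and $\Delta$, and take $\delta$ from Lemma~\ref{l:type}. Suppose that $m$ is large and that $K_L\circ f$ is constant on a subspace $V$ of dimension $k\ge\varepsilon m$. By~\eqref{e:cong}, Theorem~\ref{t:key} applies to $\log u_L\circ f$. Together with Lemma~\ref{l:rel}, it gives an $E\le2^{12}\delta/\varepsilon$ and a nonzero $z\in R_E$.

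Put $h=\lfloor2/\varepsilon\rfloor$. For large $m$ we have $hE\le k/4$, so $|R_{hE}|\le h$. Since $0,z,\dots,hz$ all lie in $R_{hE}$, the order $i$ of $z$ satisfies $2\le i\le h$. Take $F_0$, $M$ and $V_0$ from Lemma~\ref{l:param}. Then $K_L\circ(f\circ M)$ is constant on $V_0$, and for large $m$
\[
\dim V_0\ge\varepsilon m-Ei\ge\frac{3\varepsilon}2\cdot\frac mi.
\]
The polynomial $f\circ M$ is nonconstant. Its degree and $[L:F_0]=ij$ are bounded independently of $m$. For large $m$ this contradicts the assumption that $3\varepsilon/2$ is good.\qed

\section{Proof of Theorem~\ref{t:lines}}

Let $|F|=2^k$, so that $k\ge8\log_2j+18$. Suppose that $a$ and $b$ are not conjugate over $F$. For odd $N$ put
\[
U_N=\Tr_{W(L)/W(F)}([a]^N-[b]^N)=\sum_\alpha m_\alpha[\alpha]^N.
\]
Here $\alpha$ runs over the distinct nonzero conjugates of $a$ and $b$, and the $m_\alpha$ are nonzero integers with $\sum|m_\alpha|\le2j$. Let $i\ge1$ be the number of these $\alpha$, and let $e=\min\nu(m_\alpha)$. Then $i2^e\le2j$.

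The Vandermonde matrix $([\alpha]^N)$, $N=1,3,\dots,2i-1$, is invertible modulo $2$. So $\nu(U_N)=e$ for some odd $N<2i$. Lemma~\ref{l:exp} gives $\lambda(N)+2\le\nu(c_N)\le4\lambda(N)+2$. Hence
\[
\mu:=\min_N\nu(c_NU_N)\le4\log_2(2i)+2+e\le4\log_2j+10\le k/2+1<n.
\]
By the same lemma, for $t\in F$,
\[
\log u_L(at)-\log u_L(bt)\equiv2^\mu\Tr_F(f(t))\pmod{2^{\mu+1}},
\]
where $f\in F[t]$ is the reduction of $2^{-\mu}\sum_Nc_NU_Nt^N$. This polynomial is nonzero and has odd degree less than $2^{\mu-1}\le2^{k/2}$.

By~\eqref{e:cong} and the hypothesis, the left side is divisible by $2^n$. So $\Tr_F(f(t))=0$ for all $t\in F$. Weil's bound for a polynomial of odd degree~\cite[Theorem 5.38]{LN} now gives
\[
2^k=\Big|\sum_{t\in F}(-1)^{\Tr_F(f(t))}\Big|\le(\deg f-1)2^{k/2}<2^k,
\]
which is impossible.\qed

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber, On unit root formulas for toric exponential sums, \emph{Algebra Number Theory} 6 (2012), 573--585.

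\bibitem{BK} E. Ben-Sasson and S. Kopparty, Affine dispersers from subspace polynomials, \emph{SIAM J. Comput.} 41 (2012), 880--914.

\bibitem{C} L. Carlitz, A sequence of integers related to the Bessel functions, \emph{Proc. Amer. Math. Soc.} 14 (1963), 1--9.

\bibitem{Di} J. F. Dillon, \emph{Elementary Hadamard difference sets}, Ph.D. thesis, University of Maryland, 1974.

\bibitem{Dw} B. Dwork, Bessel functions as $p$-adic functions of the argument, \emph{Duke Math. J.} 41 (1974), 711--738.

\bibitem{F} B. Fisher, Distinctness of Kloosterman sums, \emph{Contemp. Math.} 133 (1992), 81--102.

\bibitem{GKKP} F. G\"olo\u{g}lu, L. K\"olsch, G. Kyureghyan and L. Perrin, On subspaces of Kloosterman zeros and permutations of the form $L_1(x^{-1})+L_2(x)$, in \emph{Arithmetic of Finite Fields (WAIFI 2020)}, Springer; arXiv:2003.14068.

\bibitem{K} N. Kishore, The Rayleigh function, \emph{Proc. Amer. Math. Soc.} 14 (1963), 527--533.

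\bibitem{LL} L. Lapierre and P. Lison\v{e}k, On vectorial bent functions with Dillon-type exponents, in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2016.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{LM} P. Lison\v{e}k and M. Moisio, On zeros of Kloosterman sums, \emph{Des. Codes Cryptogr.} 59 (2011), 223--230.

\bibitem{O} O. Ore, On a special class of polynomials, \emph{Trans. Amer. Math. Soc.} 35 (1933), 559--584.

\bibitem{Sp} T. A. Springer, \emph{Linear Algebraic Groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{TZ} T. Tao and T. Ziegler, The inverse conjecture for the Gowers norm over finite fields in low characteristic, \emph{Ann. Comb.} 16 (2012), 121--188.

\end{thebibliography}

\end{document}
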